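\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ch}{\operatorname{ch}}

\title{Exceptional isomorphisms and boundary strata of wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Larson, Li, Payne, and Proudfoot that the
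$K$-ring and the Chow ring of a wonderful variety, ordinary or augmented, are related
by an integral isomorphism satisfying a Hirzebruch--Riemann--Roch-type formula. We
define the inverse isomorphism by sending each boundary divisor to a line bundle on
that divisor. The formula then reduces to the vanishing of $\chi(\PP^d,\cO(-1))$ for
$d>0$. The same argument applies to moduli spaces of stable rational curves, and it
gives the isomorphism for all loopless matroids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\F$, a nonzero $\F$-vector space $L$ of finite dimension, and a finite
family $\cA=\{H_e\mid e\in E\}$ of hyperplanes, not necessarily distinct, with
$\bigcap_e H_e=0$. Two smooth projective varieties are attached to these data: the
wonderful variety of De Concini and Procesi \cite{DCP} and the augmented wonderful
variety of \cite{BHMPW}. Larson, Li, Payne, and Proudfoot \cite{LLPP} showed that, for
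both of them, the Grothendieck ring of vector bundles is isomorphic over $\Z$ to the
Chow ring, in a way that converts Euler characteristics into degrees.

Our purpose is to give a simpler proof of this theorem. We work with boundary strata,
on which the isomorphism has a closed form and the Euler characteristics can be read
off directly.

\subsection{The varieties}
For $S\subset E$, put $L_S\coloneqq\bigcap_{e\in S}H_e$. The {\bf rank} of $S$ is the
codimension of $L_S$ in $L$, and $S$ is a {\bf flat} if every larger set has larger
rank. The following notation lets us handle the two varieties together.
\begin{itemize}
\item In the {\bf ordinary case}, $V\coloneqq L$ and $P$ is the poset of nonempty flats.
\item In the {\bf augmented case}, $V\coloneqq L\oplus\F$ and $P$ is the poset of all flats.
\end{itemize}
In both cases $L_F\subset L\subset V$. Let $W$ be the closure of the image of
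\[
\PP(V)\dashrightarrow\prod_{F\in P}\PP(V/L_F).
\]
This is the {\bf wonderful variety} in the first case and the {\bf augmented wonderful
variety} in the second, where the factor indexed by $\varnothing$ is a point. Write
$\pi_F\colon W\to\PP(V/L_F)$ for the projections, and set
\[
\cL_F\coloneqq\pi_F^*\cO(1),\qquad
h_F\coloneqq c_1(\cL_F)\in A(W),\qquad
\eta_F\coloneqq 1-[\cL_F^{-1}]\in K(W).
\]
The map $\pi_E\colon W\to\PP(V)$ is an iterated blow-up of the subspaces $\PP(L_F)$ for
$F\in P\setminus\{E\}$. We denote the corresponding divisors by $D_F\subset W$.

\subsection{Exceptional isomorphisms}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.2]{LLPP}}]\label{main}
In both the ordinary and the augmented case, there is a unique ring isomorphism
$\zeta\colon K(W)\to A(W)$ with $\zeta(\eta_F)=h_F$ for all $F\in P$. Every
$\xi\in K(W)$ satisfies
\[
\chi(W,\xi)=\deg\left(\frac{\zeta(\xi)}{1-h_E}\right).
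\]
\end{theorem}

We will construct $\theta=\zeta^{-1}$ by the rule
\begin{equation}\label{rule}
\theta([D_F])=[\cL_F^{-1}\otimes\cO_{D_F}].
\end{equation}
The identity $\theta(h_F)=\eta_F$ comes from sorting chains of flats by their smallest
member. Each boundary stratum $Z$ is a blow-up of a product of projective spaces, and
\eqref{rule} implies that $[\cL_E^{-1}]\,\theta([Z])$ is the class of the pullback of
$\cO(-1,\dots,-1)$ to $Z$. These classes span $K(W)$, so $\theta$ is surjective. Their
Euler characteristics vanish unless $Z$ is a point, which is the formula for $\chi$.

For Boolean arrangements, Theorem~\ref{main} was first obtained by equivariant
localization in \cite[Theorem D]{BEST} and \cite[Theorem 1.8]{EHL}. The general proof in
\cite[Section 3]{LLPP} represents monomials in the $h_F$ and the $\eta_F$ by wonderful
varieties of generic linear sections, and then descends an isomorphism from the ambient
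product of projective spaces. The descent uses Poincar\'e duality, the nondegeneracy of
the Euler pairing, and the generation of $K(W)$ by line bundles, which is proved by
comparison with a toric variety. A second construction of $\zeta$, in
\cite[Section 5 and Appendix A]{LLPP}, goes through a presentation of the $K$-ring and a
presentation of the Chow ring in the generators $h_F$; it does not by itself give the
formula for $\chi$. Gandhi and Partida \cite{GP} extend these presentations to algebraic
cobordism over $\mathbb{C}$ and recover the ring isomorphism from there. See also
\cite{DGM} for the relation between exceptional isomorphisms, Snapper polynomials, and
volume polynomials.

The proof below needs no linear sections, no duality theorem, no toric variety, and
neither of the two presentations just mentioned. It takes as input the structure of the
boundary of $W$ and the Feichtner--Yuzvinsky presentation of $A(W)$. These are also
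background results in \cite{LLPP}, and neither concerns $K$-theory.

\begin{remark}
We borrow from \cite[Section 5]{LLPP} the plan of mapping the Chow ring to the $K$-ring
by generators and relations, and of deducing injectivity from torsion-freeness and the
Chern character. Euler characteristics on boundary divisors are computed by the
K\"unneth formula in \cite[Section 8]{LLPP}, and relations in the $K$-ring are expanded
as sums over flags in \cite{Wang}. Equation \eqref{rule} says that
$\zeta([\cO_{D_F}])=[D_F]/(1-h_F)$. The leading term of this formula, and its analogues
for $F=\varnothing$ and $F=E$, are in \cite[Lemma 5.8]{LLPP}. We are not aware of an
earlier proof based on \eqref{rule}.
\end{remark}

\subsection{The $K$-ring of $\Mbar_{0,n}$}
Let $n\geq3$. For $S\subset[n-1]$ with $|S|\geq2$, let $\cL_S$ be the pullback of the
cotangent line at the marked point $n$ along the forgetful map
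$\Mbar_{0,n}\to\Mbar_{0,S\cup\{n\}}$. Thus $c_1(\cL_{[n-1]})=\psi_n$. Our argument
applies to $\Mbar_{0,n}$ directly, with no need to pass to a blow-up.

\begin{theorem}[{\cite[Theorem 1.4]{LLPP}}]\label{curves}
There is a ring isomorphism $\zeta\colon K(\Mbar_{0,n})\to A(\Mbar_{0,n})$ such that
$\zeta(1-[\cL_S^{-1}])=c_1(\cL_S)$ for all $S$, and
$\chi(\Mbar_{0,n},\xi)=\deg\big(\zeta(\xi)/(1-\psi_n)\big)$ for all $\xi$.
\end{theorem}

\subsection{Matroids}
Let $M$ be a loopless matroid on a nonempty set $E$, and define $P$ as before. Let $X$ be
the smooth toric variety of the Bergman fan of $M$ in the ordinary case, and of the
augmented Bergman fan in the augmented case \cite[Definition 2.4]{BHMPW}. Its invariant
prime divisors are $D_F$ for $F\in P\setminus\{E\}$, together with $D_e$ for $e\in E$ in
the augmented case. Choose a minimal element $F_0$ of $P$, and put
\[
\cL_F\coloneqq\cO\Big(\sum_{F_0\subset G\neq E}D_G-\sum_{F\subset G\neq E}D_G\Big).
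\]
Up to isomorphism, this line bundle is independent of $F_0$.

\begin{theorem}[{\cite[Theorem 1.8]{LLPP}}]\label{matroids}
There is a unique ring isomorphism $\zeta\colon K(X)\to A(X)$ with
$\zeta(1-[\cL_F^{-1}])=c_1(\cL_F)$ for all $F\in P$.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:background} collects standard facts about strata and Chow rings, and
Section~\ref{sec:proof} proves Theorem~\ref{main}. Sections~\ref{sec:curves} and
\ref{sec:matroids} adapt the proof to Theorems~\ref{curves} and \ref{matroids}. At the
end, we deduce the presentation of the $K$-ring given in \cite{LLPP}.

\section{Boundary strata and Feichtner--Yuzvinsky presentations}\label{sec:background}

A {\bf flag} is a chain $\cF=\{F_1\subsetneq\dots\subsetneq F_k\}$ in $P\setminus\{E\}$,
possibly empty. Given a flag, put $F_{k+1}\coloneqq E$ and
\[
D_\cF\coloneqq D_{F_1}\cap\dots\cap D_{F_k},\qquad
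V_1\coloneqq V/L_{F_1},\qquad
V_i\coloneqq L_{F_{i-1}}/L_{F_i}\quad(2\leq i\leq k+1).
\]
For the empty flag, $D_\cF=W$. The subspaces $L_G$ induce an arrangement in each $V_i$,
and we write $W_i\to\PP(V_i)$ for its wonderful variety. These are ordinary wonderful
varieties, except that in the augmented case $W_1$ is augmented (a point if
$F_1=\varnothing$).

In both cases, $W$ is the projective De Concini--Procesi model of the family of subspaces
$\{L_F\subset V\mid F\in P\}$, which is closed under intersection. The following
description therefore applies. It can be checked after extending scalars, so it is valid
over every field.

\begin{theorem}[{\cite[Sections 3 and 4]{DCP}}]\label{boundary}
\leavevmode
\begin{enumerate}
\item The map $\pi_E$ blows up the strict transforms of the $\PP(L_F)$, for
$F\in P\setminus\{E\}$, in order of increasing dimension. The center indexed by $F$ is
smooth, and it is the ordinary wonderful variety of the arrangement induced in $L_F$.
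\item The $D_F$ form a simple normal crossings divisor, the {\bf boundary}, with
complement $W^\circ=\PP(V)\setminus\bigcup_{F\in P}\PP(L_F)$. If $F$ and $G$ are
incomparable, then $D_F\cap D_G$ is empty.
\item For each flag $\cF$, the projections $\pi_G$ induce an isomorphism
$D_\cF\cong W_1\times\dots\times W_{k+1}$, under which $\pi_{F_i}$ restricts to
\[
D_\cF\to W_i\to\PP(V_i)\subset\PP(V/L_{F_i}).
\]
The open stratum $D_\cF^\circ\coloneqq D_\cF\setminus\bigcup_{G\notin\cF}D_G$ corresponds
to $W_1^\circ\times\dots\times W_{k+1}^\circ$.
\end{enumerate}
\end{theorem}

We record three familiar consequences. First, $A(W)$ is torsion-free. This follows from
(1) by induction on dimension, because blowing up a smooth center $Z$ of codimension $c$
adds a direct summand $A(Z)^{\oplus(c-1)}$ to the Chow group
\cite[Theorem 3.3 and Proposition 6.7]{Fulton}. Second, each $W_i^\circ$ is open in the
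complement of a hyperplane in $\PP(V_i)$, so $D_\cF^\circ$ is open in an affine space.

Third, put $x_F\coloneqq[D_F]$ for $F\neq E$ and $x_E\coloneqq-h_E$. Then, as in
\cite[Section 3.2]{BES},
\begin{equation}\label{hx}
h_F=-\sum_{G\supset F}x_G\qquad\text{for all }F\in P.
\end{equation}
Indeed, $V\to V/L_F$ induces a map of tautological lines $\cL_E^{-1}\to\cL_F^{-1}$, whose
divisor of zeros is $\pi_E^{-1}(\PP(L_F))$. This divisor is supported on the boundary. Its
multiplicity along $D_G$ is the order to which the ideal of $\PP(L_F)$ vanishes along
$\PP(L_G)$, namely $1$ if $G\supset F$ and $0$ otherwise.

\begin{theorem}[{\cite[Corollary 2]{FY}, \cite[Remark 2.13]{BHMPW}}]\label{presentation}
The ring $A(W)$ is presented by the generators $\{x_F\mid F\in P\}$ and the following
relations, in which $h_F$ stands for the linear form \eqref{hx}:
\begin{itemize}
\item[(R1)] $x_Fx_G=0$ if $F$ and $G$ are incomparable;
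\item[(R2)] $h_F=0$ if $F$ is minimal in $P$;
\item[(R3)] in the augmented case, $x_Fh_G=0$ if $G$ has rank $1$ and $G\not\subset F$.
\end{itemize}
\end{theorem}

\begin{remark}
The augmented presentation in \cite{BHMPW} omits $x_E$ and has additional generators
$y_e=\sum_{F\not\ni e}x_F$. Relation (R2) determines $x_E$ and identifies $y_e$ with
$h_G$, where $G$ is the rank $1$ flat containing $e$, so the two forms agree. That paper
takes rational coefficients, while we quote the integral form, as does
\cite[Theorem 2.1]{LLPP}. The rational form would suffice in Section~\ref{sec:proof},
since the $x_F$ generate $A(W)$ by Lemma~\ref{span} and $K(W)$ is torsion-free by the
blow-up formula \cite[Expos\'e VII]{SGA6}.
\end{remark}

The next lemma is the usual excision argument. It applies to the stratification of $W$
by the $D_\cF^\circ$.

\begin{lemma}\label{span}
Let $X$ be a smooth variety, partitioned into finitely many locally closed strata.
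Suppose that each stratum $U$ is isomorphic to a nonempty open subset of an affine space,
and that $\overline U$ is a union of strata. Choose a line bundle $\cN_U$ on $X$ for each
$U$. Then the classes $[\overline U]$ span $A(X)$, and the classes
$[\cN_U\otimes\cO_{\overline U}]$ span $K(X)$.
\end{lemma}

\begin{proof}
Let $G_0$ denote the Grothendieck group of coherent sheaves, so that $G_0(X)=K(X)$. We
show that, for each closed union of strata $Y$, the classes
$[\cN_U\otimes\cO_{\overline U}]$ with $U\subset Y$ span $G_0(Y)$. A stratum $U\subset Y$
of largest dimension $d$ is open in $Y$, and
\[
G_0(Y\setminus U)\to G_0(Y)\to G_0(U)\to0
\]
is exact. The group $G_0(U)$ is a quotient of $G_0(\mathbb{A}^d)=\Z$, so it is generated
by $[\cO_U]$. This class is the restriction of $[\cN_U\otimes\cO_{\overline U}]$, because
line bundles on $U$ are trivial. Induction on the number of strata finishes the argument.
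The same reasoning works for Chow groups \cite[Sections 1.8 and 1.9]{Fulton}.
\end{proof}

\section{Exceptional isomorphisms}\label{sec:proof}

The only algebraic identity that we need is the following.

\begin{lemma}\label{chains}
Let $P$ be a finite poset, and let $\{\tau_F\mid F\in P\}$ be elements of a commutative
ring such that each $1-\tau_F$ is a unit. Suppose that $\tau_G\tau_H=0$ whenever $G$ and
$H$ are incomparable and have a common lower bound. If
$\ell_F\coloneqq\prod_{G\geq F}(1-\tau_G)^{-1}$, then
\[
\ell_F=1+\sum_{G\geq F}\tau_G\ell_G.
\]
\end{lemma}

\begin{proof}
Put $s_G\coloneqq\tau_G/(1-\tau_G)$, and expand $\ell_F=\prod_{G\geq F}(1+s_G)$. Only the
terms indexed by chains survive. The empty chain contributes $1$, and the chains with
smallest member $G$ contribute $s_G\prod_{H>G}(1+s_H)=\tau_G\ell_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\tau_F\coloneqq[\cO_{D_F}]=1-[\cO(-D_F)]$ for $F\neq E$, and
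$\tau_E\coloneqq1-[\cL_E]$. Incomparable flats index disjoint divisors, so
Lemma~\ref{chains} applies, and $\ell_F=[\cL_F^{-1}]$ by \eqref{hx}.

\smallskip\noindent\emph{The homomorphism.}
Define a ring map $\theta$ from the polynomial ring on the symbols $x_F$ to $K(W)$ by
$\theta(x_F)\coloneqq\tau_F\ell_F$. By Lemma~\ref{chains},
\[
\theta(h_F)=-\sum_{G\supset F}\tau_G\ell_G=1-\ell_F=\eta_F.
\]
The map $\theta$ respects (R1) because $\tau_F\tau_G=0$. It respects (R2) because
$\PP(V/L_F)$ is a point when $F$ is minimal, so that $\eta_F=0$. In the situation of
(R3), $\pi_E(D_F)=\PP(L_F)$ lies in $\PP(L)$ but not in $\PP(L_G)$, so $\pi_G$ maps $D_F$
to the point $\PP(L/L_G)$. Hence $\cL_G$ is trivial on $D_F$, and $\tau_F\eta_G=0$. By
Theorem~\ref{presentation}, we obtain a ring homomorphism $\theta\colon A(W)\to K(W)$.

\smallskip\noindent\emph{Bijectivity.}
The boundary divisors meet transversally, so for every flag $\cF$ we have
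\begin{equation}\label{strata}
\theta([D_\cF])=\prod_{i=1}^k\tau_{F_i}\ell_{F_i}
=[\cL_{F_1}^{-1}\otimes\dots\otimes\cL_{F_k}^{-1}\otimes\cO_{D_\cF}].
\end{equation}
These classes span $K(W)$ by Lemma~\ref{span}, so $\theta$ is surjective. Next, the ring
homomorphism $\ch\circ\,\theta\colon A(W)\to A(W)_\Q$ sends $x_F$ to
\[
e^{-h_F}(1-e^{-x_F})=x_F+\text{terms of higher degree}.
\]
It therefore preserves the lowest degree component of every class. As $A(W)$ is
torsion-free, $\theta$ is injective. Set $\zeta\coloneqq\theta^{-1}$. The equations
\eqref{hx} are triangular with diagonal entries $-1$, so the $h_F$ generate $A(W)$. Thus
the $\eta_F$ generate $K(W)$, and $\zeta$ is unique.

\smallskip\noindent\emph{Euler characteristics.}
We claim that
\begin{equation}\label{euler}
\chi\big(W,[\cL_E^{-1}]\,\theta(a)\big)=\deg(a)\qquad\text{for all }a\in A(W).
\end{equation}
By Lemma~\ref{span}, we may assume that $a=[D_\cF]$. By \eqref{strata} and
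Theorem~\ref{boundary}(3), the left side is then the Euler characteristic of the pullback
of $\cO(-1,\dots,-1)$ along $\prod_iW_i\to\prod_i\PP(V_i)$. Pullback along a blow-up with
smooth center preserves Euler characteristics, so this number is
\[
\prod_{i=1}^{k+1}\chi\big(\PP(V_i),\cO(-1)\big)=
\begin{cases}
1&\text{if every $\PP(V_i)$ is a point,}\\
0&\text{otherwise.}
\end{cases}
\]
In the first case $D_\cF$ is a rational point, and in the second it has positive
dimension. This proves \eqref{euler}. Since $\theta(1-h_E)=[\cL_E^{-1}]$, taking
$a=\zeta(\xi)/(1-h_E)$ gives the formula in the theorem.
\end{proof}

\section{The $K$-ring of $\Mbar_{0,n}$}\label{sec:curves}

In this section, $E\coloneqq[n-1]$ and $P$ is the poset of subsets of $E$ with at least
two elements. For $S\in P\setminus\{E\}$, let $D_S$ be the divisor of curves with a node
that separates $S$ from the other marked points. Put $h_S\coloneqq c_1(\cL_S)$,
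$x_S\coloneqq[D_S]$ for $S\neq E$, and $x_E\coloneqq-\psi_n$. Two sets {\bf overlap} if
they intersect and are incomparable. We use the following standard facts; see
\cite{Keel}, \cite{Kapranov}, \cite[Section 4.3]{DCP}, and \cite[Corollary 2]{FY}.
\begin{enumerate}
\item[(a)] Equation \eqref{hx} holds. It is the comparison formula for $\psi_n$ under a
forgetful map.
\item[(b)] The ring $A(\Mbar_{0,n})$ is torsion-free. It is presented by the $x_S$, with
relations $x_Sx_T=0$ for overlapping $S$ and $T$, and $h_S=0$ for $|S|=2$.
\item[(c)] The $D_S$ form a simple normal crossings divisor. For
$\cF\subset P\setminus\{E\}$, the intersection $D_\cF\coloneqq\bigcap_{S\in\cF}D_S$ is
nonempty exactly when no two members of $\cF$ overlap. In that case
$D_\cF\cong\prod_{S\in\cF\cup\{E\}}\Mbar_{0,n_S}$, with one factor for each component of a
general curve in $D_\cF$. The open stratum is $\prod_S\mathcal{M}_{0,n_S}$, which is open
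in an affine space.
\item[(d)] Each cotangent line bundle on $\Mbar_{0,m}$ is the pullback of $\cO(1)$ along a
sequence of blow-ups with smooth centers $\Mbar_{0,m}\to\PP^{m-3}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{curves}]
Define $\tau_S$ as in Section~\ref{sec:proof}. Incomparable members of $P$ with a common
lower bound overlap, so Lemma~\ref{chains} applies. The bundle $\cL_S$ is trivial when
$|S|=2$. Using (a), (b), and (c), the first two steps of the proof of
Theorem~\ref{main} now produce an isomorphism $\theta$ that takes $h_S$ to
$1-[\cL_S^{-1}]$ and satisfies \eqref{strata}.

For a curve in $D_\cF$ and a set $S\in\cF$, forgetting the points outside $S\cup\{n\}$
moves the point $n$ to the node that cuts off $S$. Hence $\cL_S|_{D_\cF}$ is pulled back
from a cotangent line bundle on the factor indexed by $S$, and the same holds for $S=E$.
By (d), the left side of \eqref{euler} at $a=[D_\cF]$ is
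$\prod_S\chi(\PP^{n_S-3},\cO(-1))=\deg[D_\cF]$. We conclude as before.
\end{proof}

\section{Matroid $K$-rings}\label{sec:matroids}

Let $X$ be as in Theorem~\ref{matroids}, and define $h_F$, $\eta_F$, $x_F$, and $\tau_F$
by the same formulas as on $W$. Then \eqref{hx} holds by the definition of $\cL_F$. The
ring $A(X)$ has the presentation of Theorem~\ref{presentation}, by
\cite[Theorem 3]{FY} and \cite[Section 2.4]{BHMPW}. In the augmented case, $[D_e]=h_G$
for the rank $1$ flat $G$ containing $e$. Finally, $A(X)$ is torsion-free by
\cite[Corollary 1]{FY} in the ordinary case, and by \cite[Theorem 6.19]{AHK} together
with \cite[Remark 4.1]{BHMPW} in the augmented case.

\begin{proof}[Proof of Theorem~\ref{matroids}]
Put $\theta(x_F)\coloneqq\tau_F[\cL_F^{-1}]$. Incomparable flats index disjoint divisors,
so $\theta$ respects (R1), and Lemma~\ref{chains} gives $\theta(h_F)=\eta_F$. Relation
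(R2) is respected because $\cL_F$ is trivial for minimal $F$. For (R3), choose $e\in G$.
Then $\eta_G=[\cO_{D_e}]$, and $D_e$ is disjoint from $D_F$ because $e\notin F$. Thus
$\theta$ is a ring homomorphism $A(X)\to K(X)$.

This homomorphism takes the class of each invariant prime divisor to its structure sheaf
twisted by a line bundle. By transversality, it does the same for each orbit closure. The
orbits are split tori, so $\theta$ is surjective by Lemma~\ref{span}. Injectivity and
uniqueness follow as in the proof of Theorem~\ref{main}.
\end{proof}

The presentations of \cite[Theorems 2.3 and 5.2]{LLPP} can now be read off. We state them
with the redundant variables eliminated.

\begin{corollary}
Each of the rings $K(W)$ and $K(X)$ is presented by the generators
$\{\tau_F\mid F\in P\}$ and the relations obtained from \textup{(R1)--(R3)} on replacing
$x_F$ by $\tau_F$ and $h_F$ by $1-\prod_{H\supset F}(1-\tau_H)$.
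\end{corollary}

\begin{proof}
Write $A$ and $K$ for the Chow ring and the $K$-ring, and let $R$ be the ring with the
stated presentation. Its relations hold in $K$, as we have seen. In $R$, each $1-\tau_F$
is a unit by (R2), so Lemma~\ref{chains} applies, and $1-\prod_{H\supset F}(1-\tau_H)$ is
a unit multiple of $1-\ell_F$. The rule $x_F\mapsto\tau_F\ell_F$ therefore factors
$\theta$ as $A\to R\to K$. The image of $A$ in $R$ contains the images $\ell_F^{\pm1}$ of
the units $(1-h_F)^{\pm1}$. By descending induction on $F$, it contains
$(1-\tau_F)^{\pm1}$. So $A\to R$ is surjective. Since $\theta$ is bijective, so is
$R\to K$.
\end{proof}

\begin{thebibliography}{BHMPW22}

\bibitem[AHK18]{AHK}
Karim Adiprasito, June Huh, and Eric Katz.
Hodge theory for combinatorial geometries.
{\em Ann. Math.}, 188(2):381--452, 2018.

\bibitem[BES24]{BES}
Spencer Backman, Christopher Eur, and Connor Simpson.
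Simplicial generation of Chow rings of matroids.
{\em J. Eur. Math. Soc.}, 26, 2024.

\bibitem[BEST23]{BEST}
Andrew Berget, Christopher Eur, Hunter Spink, and Dennis Tseng.
Tautological classes of matroids.
{\em Invent. Math.}, 233(2):951--1039, 2023.

\bibitem[BGI71]{SGA6}
Pierre Berthelot, Alexandre Grothendieck, and Luc Illusie.
{\em Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch} (SGA 6).
Lecture Notes in Mathematics 225. Springer, 1971.

\bibitem[BHMPW22]{BHMPW}
Tom Braden, June Huh, Jacob Matherne, Nicholas Proudfoot, and Botong Wang.
A semi-small decomposition of the Chow ring of a matroid.
{\em Adv. Math.}, 409:Paper No. 108646, 2022.

\bibitem[DCP95]{DCP}
Corrado De Concini and Claudio Procesi.
Wonderful models of subspace arrangements.
{\em Selecta Math. (N.S.)}, 1(3):459--494, 1995.

\bibitem[DGM26]{DGM}
Matthew Dupraz, Andreas Gross, and Leonid Monin.
A Riemann--Roch theorem for Frobenius quotients.
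Preprint, arXiv:2607.26176, 2026.

\bibitem[EHL23]{EHL}
Christopher Eur, June Huh, and Matt Larson.
Stellahedral geometry of matroids.
{\em Forum Math. Pi}, 11:Paper No. e24, 2023.

\bibitem[Ful98]{Fulton}
William Fulton.
{\em Intersection theory}. Springer, second edition, 1998.

\bibitem[FY04]{FY}
Eva Maria Feichtner and Sergey Yuzvinsky.
Chow rings of toric varieties defined by atomic lattices.
{\em Invent. Math.}, 155(3):515--536, 2004.

\bibitem[GP26]{GP}
Raj Gandhi and Ethan Partida.
Algebraic cobordism rings of wonderful varieties and matroids.
Preprint, arXiv:2606.12645, 2026.

\bibitem[Kap93]{Kapranov}
Mikhail Kapranov.
Chow quotients of Grassmannians. I.
In {\em I. M. Gelfand Seminar}, Adv. Soviet Math. 16, pages 29--110.
Amer. Math. Soc., 1993.

\bibitem[Kee92]{Keel}
Sean Keel.
Intersection theory of moduli space of stable $n$-pointed curves of genus zero.
{\em Trans. Amer. Math. Soc.}, 330(2):545--574, 1992.

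\bibitem[LLPP24]{LLPP}
Matt Larson, Shiyue Li, Sam Payne, and Nicholas Proudfoot.
$K$-rings of wonderful varieties and matroids.
{\em Adv. Math.}, 441:Paper No. 109554, 2024.
Numbering follows the revised version of arXiv:2210.03169.

\bibitem[Wan26]{Wang}
Yiyu Wang.
Grothendieck weights on permutohedral varieties and matroids.
Preprint, arXiv:2605.09762, 2026.

\end{thebibliography}
\end{document}
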